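\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\Ts}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title[Limit sets of complete bounded minimal surfaces]{Complete bounded minimal surfaces in $\R^3$\\ and the size of their limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be any open surface, orientable or not, and let $h$ be a gauge function. We prove that $S$ admits a complete bounded minimal immersion into $\R^3$ whose limit set has zero Hausdorff $h$-measure if and only if $\liminf_{t\to0}h(t)/t=0$. The flux can be prescribed, and the ends can be made to converge to pairwise disjoint Jordan curves and points. We also prove that the limit set of a complete bounded minimal surface in $\R^3$ never lies in a rectifiable curve, and that it has infinite length whenever the surface has an isolated end.
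\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complete minimal surface in a ball of $\R^3$ accumulates on a nonempty compact set, its \emph{limit set}. Since Nadirashvili \cite{Na} found the first such surface, much work has gone into making this set small.

Alarc\'on and L\'opez \cite[Theorem 1.1]{AL14} proved that every open non-orientable surface of finite topology is realized, with any flux, by a complete minimal surface which extends continuously to a boundary of Hausdorff dimension one. Our first result removes the restriction on the topology, replaces the dimension by an arbitrary gauge, and describes the limit set of each end.

\begin{theorem}\label{th:existence}
Let $S$ be an open surface, orientable or not and possibly of infinite topology. Let $h$ be a gauge function with $\liminf_{t\to0}h(t)/t=0$.

Then there is a complete bounded minimal immersion $X\colon S\to\R^3$, with any prescribed flux, whose limit set $\Lambda$ has the following properties:
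\begin{enumerate}[\rm (i)]
\item $\Hc^h(\Lambda)=0$, and $\Lambda$ has Hausdorff dimension $1$.
\item Distinct ends of $S$ have disjoint limit sets. The limit set of an isolated end is a Jordan curve, and that of any other end is a point.
\item If $S$ has finite topology, then it is the interior of a compact bordered surface to which $X$ extends continuously, and injectively on the boundary.
\item If $S$ has no isolated ends, then $\Lambda$ is a Cantor set.
\end{enumerate}
\end{theorem}

Boundaries of dimension one go back to Mart\'in and Nadirashvili \cite{MN} and Alarc\'on \cite{Al10}. Jordan boundaries were obtained for every bordered conformal surface in \cite{ADFL,AFL20}; see \cite{AF26} for recent examples with symmetries. The closest earlier result is due to Alarc\'on and Forstneri\v c \cite{AF21}. They treat surfaces of finite genus with countably many ends, obtain disjoint Jordan curves of dimension one, and prescribe the flux on finitely many cycles. They also prescribe the conformal structure, which we do not. Ferrer, Mart\'in, and Meeks \cite{FMM} constructed complete bounded examples of arbitrary topology, with no estimate on the size of the limit set. In the examples with Cantor ends of \cite{Fo,Al24} the Cantor set lies in the parameter surface, whereas in (iv) it is the limit set in $\R^3$.

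Our second result shows that Theorem \ref{th:existence} is optimal. It assumes nothing about the genus or about boundary values.

\begin{theorem}\label{th:lower}
Let $X\colon S\to\R^3$ be a bounded minimal immersion of an open surface, and let $\Lambda$ be its limit set. Then
\begin{equation}\label{eq:content}
\Hc^1(\Lambda)\ \ge\ \Hc^1_\infty(\Lambda)\ \ge\ \frac2\pi\,\diam X(S)\ >\ 0.
\end{equation}
If $X$ is complete, the following hold as well:
\begin{enumerate}[\rm (i)]
\item $\Lambda$ has a tangent line at only countably many points, and it is not contained in any rectifiable curve.
\item The limit set of every isolated end has infinite $\Hc^1$ measure. If it is a Jordan curve, then none of its subarcs has $\sigma$-finite $\Hc^1$ measure.
\end{enumerate}
\end{theorem}

It is well known that a minimal surface of finite topology which spans rectifiable Jordan curves is not complete, by the isoperimetric inequality. That argument needs the boundary map to have finite length, and knowing the limit set alone does not provide this. For compact minimal surfaces in $\R^3$, the sharp bound of the diameter by half the boundary length was recently proved by Topping \cite{To} in the embedded case and by Miura \cite{Mi} in the immersed case. In a complete bounded minimal surface the boundary lengths of every exhaustion tend to infinity. So we need an inequality such as \eqref{eq:content}, which disregards multiplicity.

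If $\liminf_{t\to0}h(t)/t>0$, then $\Hc^h\ge c\Hc^1$ for some $c>0$. The two theorems therefore give the exact range of gauges.

\begin{corollary}\label{co:gauge}
For an open surface $S$ and a gauge function $h$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\liminf_{t\to0}h(t)/t=0$.
\item Some complete bounded minimal immersion $S\to\R^3$ has a limit set of zero $\Hc^h$ measure.
\end{enumerate}
If $S$ has an isolated end, for instance if it has countably many ends, then {\rm (a)} and {\rm (b)} are also equivalent to:
\begin{enumerate}[\rm (a)]
\item[\rm (c)] Some complete bounded minimal immersion $S\to\R^3$ has a limit set of finite $\Hc^h$ measure.
\end{enumerate}
\end{corollary}

One case is left open. When the ends of $S$ form a Cantor set, we prove that $\Lambda$ has positive length and lies in no rectifiable curve, but we do not know whether its length must be infinite.

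The proof of Theorem \ref{th:existence} uses Mergelyan approximation and the stretching lemma of \cite{ADFL,AFL20}. The measure and the injectivity of the boundary are controlled by fast convergence, as in \cite{MN,AL14,AF21}. The additional step is to close a boundary curve with a Plateau disc attached by many short bridges, which leaves only small holes. The proof of \eqref{eq:content} applies the flux argument for removable singularities of minimal graphs \cite{Ni,DS} to a sup-convolution \cite{CIL} of the surface. The rest of Theorem \ref{th:lower} combines Hildebrandt's quadratic barriers \cite{Hi} with a compact support principle in the spirit of \cite{PS}, proved by the energy method of \cite{ADS}.

\subsection*{Outline of the paper}
Sec.\ \ref{sec:prelim} fixes the notation and states the approximation results that we use. Theorem \ref{th:existence} is proved in Sec.\ \ref{sec:existence}. Inequality \eqref{eq:content} is proved in Sec.\ \ref{sec:length}, and the rest of Theorem \ref{th:lower} in Sec.\ \ref{sec:tangents}. The last two sections do not depend on Sec.\ \ref{sec:existence}.

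\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for an open Euclidean ball, $\conv A$ for the convex hull of a set $A$, and $\Ts_\epsilon(A)$ for its closed $\epsilon$-neighborhood.

\subsection{Surfaces, ends, and limit sets}

Surfaces are smooth, connected, and second countable. A surface is \emph{open} if it is non-compact and has no boundary. A \emph{region} is a compact connected subsurface $M$ with smooth boundary $bM$.

A region $M$ in an open surface $S$ is \emph{canonical} if every component of $S\setminus M$ has non-compact closure and connected frontier. For a component $c$ of $bM$, we then denote by $U_c$ the closure of the component of $S\setminus M$ bounded by $c$. Every compact set lies in the interior of a canonical region. Indeed, take any region containing it in its interior, join by thin bands those boundary curves which bound the same complementary component, and add the relatively compact components of the complement.

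If $M\Subset M'$ are canonical, we put $W_c=M'\cap U_c$. This is a region bounded by $c$ and by at least one component of $bM'$. We call those components the \emph{children} of $c$.

Let $N$ be a non-compact surface with compact, possibly empty, boundary. The \emph{limit set} of a continuous map $X\colon N\to\R^n$ is
\[
\Lambda(X)=\bigcap\big\{\overline{X(N\setminus K)}\colon K\subset N\text{ compact}\big\}.
\]
We have $\overline{X(N)}=X(N)\cup\Lambda(X)$, and every compact set disjoint from $\Lambda(X)$ has compact preimage. The limit set $\Lambda_e$ of an end $e$ is the intersection of the sets $\overline{X(U)}$ over all neighborhoods $U$ of $e$. If $X$ is bounded, each $\Lambda_e$ is nonempty, compact, and connected, and $\Lambda(X)=\bigcup_e\Lambda_e$.

The space of ends is compact, metrizable, and totally disconnected. Hence it either has an isolated point or is a Cantor set.

\subsection{Minimal surfaces and flux}

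A minimal immersion $X$ is harmonic for the conformal structure it induces. Minimal immersions of a region are understood to be defined on a neighborhood of it. We denote by $\dist_X$ the induced distance, and call $X$ \emph{complete} if divergent paths have infinite length.

Let $\widetilde S\to S$ be the oriented double cover, which consists of two copies of $S$ if $S$ is orientable, and let $\I$ be its deck involution. The conjugate differential $d^cX$ of a minimal immersion $X\colon S\to\R^3$ is a closed $1$-form on $\widetilde S$ with $\I^*d^cX=-d^cX$. Its periods form the \emph{flux} of $X$. By a \emph{flux map} we mean any homomorphism
\[
\pg\colon H_1(\widetilde S,\Z)\to\R^3\quad\text{with}\quad\pg\circ\I_*=-\pg.
\]
Every flux map is given by the periods of a closed form $\omega$ with $\I^*\omega=-\omega$.

\subsection{Approximation}

Let $R$ be an open surface with a conformal structure. Let $A\subset R$ be the union of finitely many disjoint regions and of finitely many disjoint analytic arcs, which meet the regions only at their endpoints and do so transversally. Assume that $R$ is a regular neighborhood of $A$.

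A \emph{generalized minimal immersion} of $A$ is a map $f\colon A\to\R^3$ with the following data. On the regions, $f$ is a conformal minimal immersion. On each arc, $f$ is a regular curve with a unit normal field $\mu$, which changes sign between the two lifts of the arc to $\widetilde R$. Near the endpoints, $f$ and $\mu\,ds$ are the restrictions of the adjacent minimal immersion and of its conjugate differential. The \emph{flux} of $f$ is computed by integrating $d^cf$ in the regions and $\mu\,ds$ along the arcs.

\begin{theorem}[Mergelyan theorem]\label{th:mergelyan}
Every generalized minimal immersion of $A$ is a uniform limit on $A$ of conformal minimal immersions $R\to\R^3$ with the same flux.
\end{theorem}

See \cite[Theorem 3.6.1]{AFL21} for orientable $R$, and \cite{AL15} or \cite[Sec.\ 2.3]{AL14} for non-orientable $R$. The next standard fact provides the data on the arcs.

\begin{lemma}\label{le:arc}
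Suppose that $(f,\mu)$ is given near the endpoints of an oriented arc, and that $f$ maps both endpoints into an open ball $B$. For any $w\in\R^3$ there is an extension to the arc with image in $B$ and $\int\mu\,ds=w$.
\end{lemma}

\begin{proof}
Choose an extension in $B$ that contains six straight segments on which $\mu$ is constant and equal to $\pm e_1,\pm e_2,\pm e_3$, respectively. In a segment where $\mu=e$ we may insert a smooth loop lying in a plane orthogonal to $e$, with any length $\ell>0$ and arbitrarily small diameter, and keep $\mu=e$ on it. This adds $\ell e$ to the integral. Every vector is a combination of the six vectors with positive coefficients.
\end{proof}

\begin{theorem}[Stretching lemma]\label{th:stretch}
Let $X\colon M\to\R^3$ be a conformal minimal immersion of a compact bordered conformal surface, orientable or not. Let $p_0$ be an interior point, and let $\delta,L>0$. Then there is a conformal minimal immersion $Y\colon M\to\R^3$ with the same flux as $X$, injective on $bM$, such that $|Y-X|<\delta$ on $M$ and $\dist_Y(p_0,bM)>L$.
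\end{theorem}

This is \cite[Lemma 4.1 and Theorem 4.5]{ADFL} in the orientable case. For the non-orientable case see \cite[Lemma 6.7]{AFL20} and the general position theorem in that memoir; both cases are collected in \cite[Lemma 2.4]{AF21}. These sources give immersions of class $C^1(M)$. The conclusions are open in $C^1(M)$, so the $C^1$ form of the Mergelyan theorem \cite{AFL21,AFL20} allows us to take $Y$ defined on a neighborhood of $M$.

\subsection{Hausdorff measures}

A \emph{gauge function} is a continuous nondecreasing function $h\colon[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We put
\[
\Hc^h(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i h(\diam A_i)\colon A\subset\bigcup_iA_i,\ \diam A_i\le\delta\Big\}.
\]
The gauge $h(t)=t$ gives the \emph{length} $\Hc^1$. The \emph{content} $\Hc^1_\infty(A)$ is the infimum of $\sum_i\diam A_i$ over all countable covers of $A$.

A line $\ell$ through $x\in A$ is \emph{tangent} to $A$ at $x$ if $\dist(y,\ell)=o(|y-x|)$ as $y\to x$ in $A$. More generally, we call $x\in A$ a \emph{cone point} of $A$ if there is a line $\ell$ through $x$ such that
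\[
\dist(y,\ell)\le\tfrac12|y-x|\quad\text{for all $y\in A$ close to $x$.}
\]

\begin{lemma}\label{le:continuum}
If $\Gamma\subset\R^n$ is compact and connected and $\Hc^1(\Gamma)<\infty$, then $\Hc^1$-almost every point of $\Gamma$ is a cone point of $\Gamma$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is rectifiable, so it has an approximate tangent $\ell$ at almost every point $x$; see \cite[Chapter 3]{Fa}. Thus the part of $\Gamma\cap B(x,2s)$ on which $\dist(y,\ell)>|y-x|/4$ has length $o(s)$. Suppose that $y\in\Gamma$ has $|y-x|=s$ and $\dist(y,\ell)>s/2$. Then that part contains $\Gamma\cap B(y,s/10)$, which has length at least $s/10$ because $\Gamma$ is connected. This is impossible for small $s$.
\end{proof}

For simple curves we shall also use the following theorem.

\begin{theorem}[Cs\"ornyei and Wilson \cite{CW}]\label{th:CW}
A simple arc of $\sigma$-finite length has a tangent line at every point of a subset of positive length.
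\end{theorem}

\section{Complete minimal surfaces with small limit set}\label{sec:existence}

In this section we prove Theorem \ref{th:existence}. We fix the surface $S$, a flux map $\pg$, and a point $p_0\in S$. The immersion is built recursively, and the following lemma is the inductive step.

\begin{lemma}\label{le:step}
Let $M\subset S$ be a canonical region with $p_0$ in its interior. Let $X\colon M\to\R^3$ be a minimal immersion which is injective on $bM$ and whose flux is the restriction of $\pg$. For each $\epsilon>0$ there is an integer $N$ with the following property.

Let $M'\Supset M$ be a canonical region, and let $\Cc$ be a set of components of $bM$, each having at least $N$ children. Then there is a minimal immersion $Y\colon M'\to\R^3$ such that:
\begin{enumerate}[\rm (i)]
\item $X$ and $Y$ induce the same conformal structure on $M$, and $|Y-X|<\epsilon$ on $M$.
\item $Y$ is injective on $bM'$, its flux is the restriction of $\pg$, and $\dist_Y(p_0,bM')>1/\epsilon$.
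\item If $c\in\Cc$, then $Y(W_c)\subset\Ts_\epsilon(\conv X(c))$, and $Y$ maps each child of $c$ into a ball of radius $\epsilon$ centered at a point of $X(c)$.
\item If $c\notin\Cc$, there is a retraction $r_c\colon W_c\to c$ which maps one child homeomorphically onto $c$ and satisfies $|Y-X\circ r_c|<\epsilon$ on $W_c$. When $W_c$ is an annulus, $r_c$ is the projection of a product structure $W_c\cong c\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/4$, and choose $N\ge2$ so that $N\delta$ exceeds the length of $X(bM)$. We first define a generalized minimal immersion $f$ on a spine of $M'$, with $f=X$ on $M$.

\smallskip
\emph{The curves in $\Cc$.} Let $c\in\Cc$ have $b\ge N$ children. Divide $c$ by points $a_1,\dots,a_b$, indexed cyclically, into arcs $[a_i,a_{i+1}]$ whose images have length less than $\delta$.

The Douglas--Rad\'o disc spanning the Jordan curve $X(c)$ lies in $\conv X(c)$ and has no interior branch points \cite{Os,Gu}. Restricting it to a slightly smaller disc, we obtain a closed disc $D_c$, a minimal immersion $g_c\colon D_c\to\conv X(c)$, and a homeomorphism $\tau\colon c\to bD_c$ with $|g_c\circ\tau-X|<\delta$ on $c$.

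The surface $W_c$ is the connected sum of a closed surface and a disc with $b$ holes whose outer boundary is $c$. We may therefore embed $D_c$ in the interior of $W_c$ and choose disjoint arcs of two kinds, so that $W_c$ is a regular neighborhood of the union of $c$, $D_c$, and the arcs:
\begin{itemize}
\item arcs $\alpha_i$ joining $a_i$ to $\tau(a_i)$, for $i=1,\dots,b$;
\item further arcs with both endpoints inside $[a_1,a_2]$, which account for the handles and cross-caps of $W_c$.
\end{itemize}
The $i$-th outer boundary curve of a thin regular neighborhood then runs along
\begin{equation}\label{eq:hole}
[a_i,a_{i+1}]\cup\alpha_{i+1}\cup\tau([a_i,a_{i+1}])\cup\alpha_i,
\end{equation}
and, for $i=1$, also along the further arcs. We put $f=g_c$ on $D_c$. We shall require $f$ to map $\alpha_i$ into $B(X(a_i),\delta)$ and the further arcs into $B(X(a_1),\delta)$. It then maps the set \eqref{eq:hole} into $B(X(a_i),2\delta)$.

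\smallskip
\emph{The remaining curves.} For $c\notin\Cc$, choose an arc $J=[a_1,a_2]\subset c$ whose image has length less than $\delta$. The region $W_c$ is a regular neighborhood of the union of $c$ and finitely many disjoint arcs with endpoints on $c$. After an isotopy, all these endpoints lie inside $J$. We shall require $f$ to map these arcs into $B(X(a_1),\delta)$.

\smallskip
\emph{Approximation.} Let $A$ be the union of $M$, the discs $D_c$, and all the arcs, and let $R\subset S$ be an open regular neighborhood of $M'$. Give $R$ a conformal structure which agrees with the one induced by $X$ near $M$, and with the one induced by $g_c$ near each $D_c$. After a small isotopy, the arcs are analytic and transverse to the regions.

Let $\omega$ be a closed form on $\widetilde R$ with $\I^*\omega=-\omega$ whose periods are given by $\pg$. The form $d^cf-\omega$ is exact near the preimage of $M\cup\bigcup_cD_c$, and it has a primitive which changes sign under $\I$. Extending this primitive and adding its differential to $\omega$, we may assume that $\omega=d^cf$ there.

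By Lemma \ref{le:arc} we can define $(f,\mu)$ on one lift of each arc, with image in the required ball and with $\int\mu\,ds=\int\omega$. The other lift is then determined by $\I$. The flux of $f$ is the restriction of $\pg$. Theorem \ref{th:mergelyan} gives a conformal minimal immersion $Z\colon R\to\R^3$ with that flux and with $|Z-f|<\delta$ on $A$.

\smallskip
\emph{Shrinking.} Let $M''\subset M'$ be a thin regular neighborhood of $A$, and put $W''_c=M''\cap U_c$. If $c\in\Cc$ and $M''$ is thin enough, then $Z(W''_c)\subset\Ts_{2\delta}(\conv X(c))$, and $Z$ maps the $i$-th outer boundary curve of $W''_c$ into $B(X(a_i),3\delta)$.

Let $c\notin\Cc$. Then $W''_c$ is the union of a thin rectangle $\overline{c\setminus J}\times[0,1]$ and a compact piece $P$ which contains $J$ and the arcs. We may assume that $|Z(x,t)-X(x)|<2\delta$ on the rectangle, and that $Z(P)\subset B(X(a_1),2\delta)$. The outer boundary curve that contains the top side of the rectangle meets $P$ in an arc $J'$.

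Define $r_c(x,t)=x$ on the rectangle. Let $r_c$ be the identity on $J$, and a homeomorphism $J'\to J$ with the values already assigned at the endpoints of $J'$. Tietze's theorem extends $r_c$ to a map $P\to J$. The result is a retraction $W''_c\to c$ with $|Z-X\circ r_c|<3\delta$. If $W_c$ is an annulus, there are no arcs and we use the projection of a thin collar instead.

There is a diffeomorphism $\phi\colon M'\to M''$ which is the identity near $M$ and is isotopic in $R$ to the inclusion. The minimal immersion $Z\circ\phi$ has the required flux. It satisfies (i), (iii), and (iv) with $3\delta$ in place of $\epsilon$, the retractions being $r_c\circ\phi$. Theorem \ref{th:stretch}, applied to $Z\circ\phi$ with its induced conformal structure and with $L=1/\epsilon$, gives $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
Replacing $h(t)$ by $\max\{h(t),\,t/\log(e+1/t)\}$ preserves the hypothesis on $h$. After this change, $\Hc^h(\Lambda)=0$ implies that $\Lambda$ has dimension at most $1$.

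We construct canonical regions $M_0\Subset M_1\Subset\cdots$ exhausting $S$, minimal immersions $X_k\colon M_k\to\R^3$, and a homeomorphism $\theta_c\colon\Sp^1\to c$ for each component $c$ of each $bM_k$. Each $X_k$ will be injective on $bM_k$, its flux will be the restriction of $\pg$, and it will satisfy $\dist_{X_k}(p_0,bM_k)>k$. We start with a disc $M_0$ around $p_0$, embedded as a piece of a catenoid.

Suppose that these objects are given up to index $k$. Choose a region $M_k^-\Subset M_k$ with $p_0$ in its interior, containing $M_{k-1}$ if $k\ge1$, such that $\dist_{X_k}(p_0,bM_k^-)>k$. Then choose $0<\epsilon_k<1/(k+1)$, with $\epsilon_k\le\epsilon_{k-1}/2$ if $k\ge1$, so small that the following hold.
\begin{enumerate}[\rm (a$_k$)]
\item If $Y$ is harmonic in the interior of $M_k$ and $|Y-X_k|\le2\epsilon_k$, then $|dY(\xi)|\ge\frac12|dX_k(\xi)|$ for all tangent vectors $\xi$ over $M_k^-$.
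\item The sets $\Ts_{2\epsilon_k}(X_k(c))$, where $c$ runs over the components of $bM_k$, are pairwise disjoint.
\item For each such $c$, we have $|X_k(\theta_c(s))-X_k(\theta_c(s'))|>4\epsilon_k$ whenever $|s-s'|\ge1/(k+1)$.
\item $\Ts_{2\epsilon_k}(X_k(bM_k))$ is covered by sets $A_i$ with $\diam A_i<1/(k+1)$ and $\sum_ih(\diam A_i)<1/(k+1)$.
\end{enumerate}
Condition (a$_k$) follows from interior gradient estimates, and (b$_k$) and (c$_k$) from the injectivity on $bM_k$. For (d$_k$), note that there is $C>0$ such that, for every $t\in(0,1)$, the set $X_k(bM_k)$ is a union of at most $C/t$ arcs of length at most $t/2$. Choose $t<1/(k+1)$ with $Ch(t)/t<1/(k+1)$, and then take $\epsilon_k\le t/8$.

Let $\Cc_k$ be the set of components $c$ of $bM_k$ for which $U_c$ has infinitely many ends. Let $N$ be given by Lemma \ref{le:step} for $X_k$ and $\epsilon_k$. In every sufficiently large canonical region, each $c\in\Cc_k$ has at least $N$ children. Choose such a region $M_{k+1}$ containing the $k$-th set of a fixed compact exhaustion of $S$, and let $X_{k+1}$ be given by the lemma. If $c\notin\Cc_k$ and $c'$ is the child singled out in Lemma \ref{le:step}(iv), define $\theta_{c'}$ by $r_c\circ\theta_{c'}=\theta_c$. Parametrize all other children arbitrarily. This completes the induction.

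The conformal structures induced by the $X_k$ are compatible, and $\sum_{j\ge k}\epsilon_j\le2\epsilon_k$. Hence the $X_k$ converge to a conformal harmonic map $X\colon S\to\R^3$ with flux $\pg$, and $|X-X_k|\le2\epsilon_k$ on $M_k$. By (a$_k$), $X$ is an immersion and every divergent path from $p_0$ has length at least $k/2$. So $X$ is complete.

\begin{claim}\label{cl:location}
Let $c$ be a component of $bM_k$.
\begin{enumerate}[\rm (1)]
\item $X(U_c)\subset\Ts_{2\epsilon_k}(\conv X_k(c))$.
\item If $c\notin\Cc_k$, then $X(U_c)\subset\Ts_{2\epsilon_k}(X_k(c))$.
\item If $c\in\Cc_k$ and $c'$ is a child of $c$, then $X(U_{c'})$ lies in a closed ball of radius $2\epsilon_k$ centered at a point of $X_k(c)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $j\ge k$, and let $c''$ be a component of $bM_j$ contained in $U_c$. Lemma \ref{le:step}(iii),(iv) and induction on $j$ give
\[
X_{j+1}(W_{c''})\subset\Ts_{\epsilon_k+\dots+\epsilon_j}(\conv X_k(c)).
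\]
We have $|X-X_{j+1}|\le\sum_{i>j}\epsilon_i$ on $W_{c''}$, and the sets $W_{c''}$ cover $U_c$. This proves (1). If $c\notin\Cc_k$, then $c''\notin\Cc_j$ for all these curves. Only part (iv) of the lemma is then used, and the same argument gives (2). Finally, (3) follows from Lemma \ref{le:step}(iii) and from (1) applied to $c'$, because $\epsilon_k+2\epsilon_{k+1}\le2\epsilon_k$.
\end{proof}

Part (1) of the claim, with $k=0$, shows that $X$ is bounded. By parts (2) and (3), the limit set of every end in $U_c$ lies in $\Ts_{2\epsilon_k}(X_k(c))$. Hence (d$_k$) gives $\Hc^h(\Lambda)=0$. The dimension of $\Lambda$ is at least $1$ by \eqref{eq:content}, which is proved in Sec.\ \ref{sec:length}. This gives (i). Two distinct ends lie beyond different components of $bM_k$ for large $k$, so their limit sets are disjoint by (b$_k$).

Fix an end $e$, and let $c_k$ be the component of $bM_k$ such that $e$ is an end of $U_{c_k}$. If $e$ is not isolated, then $c_k\in\Cc_k$ for all $k$. By Claim \ref{cl:location}(3), $\diam X(U_{c_{k+1}})\le4\epsilon_k$, so $\Lambda_e$ is a point. If no end is isolated, $X$ thus extends continuously to the space of ends and is injective there. This proves (iv).

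Suppose that $e$ is isolated. For all $k$ from some $k_0$ on, $e$ is the only end of $U_{c_k}$, and $c_{k+1}$ is the only child of $c_k$. The curves $\gamma_k=X_k\circ\theta_{c_k}$ then satisfy $|\gamma_{k+1}-\gamma_k|<\epsilon_k$. They converge to a curve $\gamma$ with $|\gamma-\gamma_k|\le2\epsilon_k$, which is injective by (c$_k$). The maps $\theta_{c_k}^{-1}\circ r_{c_k}$ fit together into a continuous map $\vartheta\colon U_{c_{k_0}}\to\Sp^1$, and
\begin{equation}\label{eq:angle}
|X-\gamma\circ\vartheta|\le4\epsilon_k\quad\text{on }W_{c_k},\qquad k\ge k_0.
\end{equation}
Since $\vartheta(c_k)=\Sp^1$, it follows that $\Lambda_e=\gamma(\Sp^1)$. This completes the proof of (ii).

If $S$ has finite topology, we may take $k_0$ so large that $W_{c_k}$ is an annulus for all $k\ge k_0$. Then $\vartheta$ is the projection of a product structure $U_{c_{k_0}}\cong\Sp^1\times[0,1)$. By \eqref{eq:angle}, $X$ extends continuously to $\Sp^1\times[0,1]$ with boundary values $\gamma$. This proves (iii).
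\end{proof}

\section{The limit set has positive length}\label{sec:length}

Here we deduce \eqref{eq:content} from the following more precise statement, in which completeness plays no role. Let $\Pi\colon\R^3\to\R^2$ be the projection $\Pi(y)=(y_1,y_2)$.

\begin{theorem}\label{th:capacity}
Let $X\colon S\to\R^3$ be a bounded minimal immersion of an open surface, with limit set $\Lambda$. Let $\psi\colon\R^2\to[0,1]$ be a Lipschitz function with compact support which equals $1$ near $\Pi(\Lambda)$. Then
\[
2\big(\sup X_1-\inf X_1\big)\le\int_{\R^2}|\nabla\psi|.
\]
\end{theorem}

Put $K=\overline{X(S)}$. After a translation, $1\le y_3\le H$ on $K$ for some constant $H$. For $\lambda>0$ define
\[
v(x)=\max_{y\in K}\big(y_3-\lambda|x-\Pi(y)|^2\big),\qquad x\in\R^2.
\]
The function $v+\lambda|x|^2$ is convex, so $v$ is locally Lipschitz. Put $W=\sqrt{1+|\nabla v|^2}$ and
\[
O=\big\{x\in\R^2\colon v(x)>-1,\ \dist(x,\Pi(\Lambda))^2>(H+1)/\lambda\big\}.
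\]
The key point is that $v$ is a weak subsolution of the minimal surface equation in $O$.

\begin{lemma}\label{le:subsolution}
If $\zeta\ge0$ is a Lipschitz function with compact support in $O$, then
\[
\int\frac{\langle\nabla\zeta,\nabla v\rangle}{W}\le0.
\]
\end{lemma}

\begin{proof}
For $\xi\in\R^2$ put
\[
a(\xi)=\frac1{\sqrt{1+|\xi|^2}}\Big(I-\frac{\xi\otimes\xi}{1+|\xi|^2}\Big).
\]
This matrix has eigenvalues in $(0,1]$. For smooth $u$ we have $\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=\operatorname{tr}\big(a(\nabla u)D^2u\big)$.

By Alexandrov's theorem \cite[Sec.\ 6.4]{EG}, $v$ has a second order Taylor expansion at almost every point. The Hessian $D^2v$ in this expansion is the density of the absolutely continuous part of the distributional Hessian. Fix such a point $x\in O$, and let $y\in K$ attain the maximum that defines $v(x)$. Then $\lambda|x-\Pi(y)|^2<H+1$, so $y\notin\Lambda$. Hence $y=X(p)$ for some $p\in S$. The definition of $v$ gives
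\[
v\big(x+\Pi X(q)-\Pi X(p)\big)\ge v(x)+X_3(q)-X_3(p)\quad\text{for all }q\in S.
\]
Let $Q$ be the second order Taylor polynomial of $v$ at $x$. The smooth function
\[
G(q)=Q\big(x+\Pi X(q)-\Pi X(p)\big)-v(x)-X_3(q)+X_3(p)
\]
vanishes at $p$ and satisfies $G(q)\ge-o(\dist_X(p,q)^2)$. Thus $dG(p)=0$ and $\Delta G(p)\ge0$.

The first condition says that the tangent plane of $X$ at $p$ has unit normal $(-\nabla v(x),1)/W(x)$. Let $E_1,E_2\in\R^3$ be an orthonormal basis of that plane. Since $X$ is harmonic, the second condition reads
\[
0\le\sum_{j=1}^2D^2v(x)(\Pi E_j,\Pi E_j)=W\operatorname{tr}\big(a(\nabla v)D^2v\big)(x).
\]

Now let $v_\delta$ be the standard mollifications of $v$. Their gradients and Hessians converge to those of $v$ almost everywhere, and $D^2v_\delta\ge-2\lambda I$. In particular $\operatorname{tr}\big(a(\nabla v_\delta)D^2v_\delta\big)\ge-4\lambda$. Dominated convergence and Fatou's lemma give
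\[
-\int\frac{\langle\nabla\zeta,\nabla v\rangle}{W}
=\lim_{\delta\to0}\int\zeta\operatorname{tr}\big(a(\nabla v_\delta)D^2v_\delta\big)
\ge\int\zeta\operatorname{tr}\big(a(\nabla v)D^2v\big)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:capacity}]
Put $A=\Pi(K)$, $\varphi=1-\psi$, and $f=\min\{1,\max\{v,0\}\}$. Then $f=1$ on $A$, and $f=0$ at distance at least $\sqrt{H/\lambda}$ from $A$. Since $A$ is compact, the area $\sigma(\lambda)$ of the set $\{0<v<1\}$ tends to $0$ as $\lambda\to\infty$.

For large $\lambda$, the function $\varphi f$ has compact support in $O$. Lemma \ref{le:subsolution} then yields
\[
\int_{\{0<v<1\}}\varphi\,\frac{|\nabla v|^2}{W}\le\int f\,|\nabla\varphi|.
\]
We have $t^2/\sqrt{1+t^2}\ge t-1$ for $t\ge0$, and therefore
\begin{equation}\label{eq:wall}
\int\varphi\,|\nabla f|\le\int f\,|\nabla\varphi|+\sigma(\lambda).
\end{equation}
The function $F=1-\varphi(1-f)$ is Lipschitz, has compact support, and equals $1$ on $A$. By \eqref{eq:wall},
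\[
\int|\nabla F|\le\int(1-f)|\nabla\varphi|+\int\varphi|\nabla f|\le\int|\nabla\psi|+\sigma(\lambda).
\]
As $S$ is connected, every line $\{x_1=t\}$ with $\inf X_1<t<\sup X_1$ meets $A$. On such a line the total variation of $F$ is at least $2$. Hence $\int|\nabla F|\ge2(\sup X_1-\inf X_1)$, and we conclude by letting $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:content}]
Rotate so that $\sup X_1-\inf X_1=\diam X(S)$, and let $L>\Hc^1_\infty(\Lambda)$. Projecting a cover of $\Lambda$, enlarging its members slightly, and using compactness, we cover $\Pi(\Lambda)$ by finitely many bounded open convex sets $C_1,\dots,C_m$ with $\sum_i\diam C_i<L$. By Cauchy's formula, the perimeter of $C_i$ is at most $\pi\diam C_i$.

For $\delta>0$ put $\psi=\max_i\big(1-\dist(\cdot,C_i)/\delta\big)_+$. Steiner's formula gives $\int|\nabla\psi|\le\pi L+m\pi\delta$. Applying Theorem \ref{th:capacity} and letting $\delta\to0$, we obtain $2\diam X(S)\le\pi L$.
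\end{proof}

\section{Tangents to the limit set of a complete minimal surface}\label{sec:tangents}

Throughout this section, $N$ is a non-compact surface with compact, possibly empty, boundary, and $X\colon N\to\R^n$ is a complete minimal immersion with limit set $\Lambda$. We give $N$ the induced metric, so that closed bounded subsets of $N$ are compact. The dimension $n\ge3$ is arbitrary, and $X$ need not be bounded. What remains of Theorem \ref{th:lower} will follow from the next result.

\begin{theorem}\label{th:cone}
The set of cone points of $\Lambda$ is at most countable.
\end{theorem}

Recall that an intrinsic ball of radius $\rho$ which does not meet $bN$ has area at least $\pi\rho^2$. Indeed, let $p$ be its center and $a(s)$ the area of the concentric ball of radius $s$. Integrating $\Delta|X-X(p)|^2=4$ gives $4a(s)\le2sa'(s)$ for almost every $s<\rho$, so $a(s)/s^2$ is nondecreasing.

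Completeness enters the proof only through the following compact support principle.

\begin{lemma}\label{le:support}
Let $K_0\supset bN$ be a nonempty compact subset of $N$. Let $u\colon N\setminus K_0\to[0,\infty)$ be locally Lipschitz, with $|\nabla u|\le L$ for some $L>0$. Assume that $u$ tends to $0$ at infinity, and that $u$ is smooth with $\Delta u\ge1$ on $\{u>0\}$. Then $u$ vanishes outside a compact set.
\end{lemma}

\begin{proof}
Put $d=\dist_X(\cdot,K_0)$, and for $R>0$ let
\[
m(R)=\sup_{\{d\ge R\}}u,\qquad E(R)=\int_{\{d>R\}}\big(u+|\nabla u|^2\big).
\]
Both functions are nonincreasing, and $m(R)\to0$ as $R\to\infty$. Suppose, for a contradiction, that $m(R)>0$ for all $R$.

Given $R,\delta>0$, put $\chi=\min\{1,(d-R)_+/\delta\}$. For $t>0$, the function $\chi\,(u-t)_+$ has compact support in $\{u>0\}$. Multiply $\Delta u\ge1$ by this function, integrate by parts, and let $t\to0$. The result is
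\[
E(R+\delta)\le\frac1\delta\int_{\{R<d<R+\delta\}}u\,|\nabla u|.
\]
The right side is finite, so $E$ is finite on $(0,\infty)$. Now take $\delta=\sqrt{m(R)}$ and use $2u|\nabla u|\le\sqrt u\,(u+|\nabla u|^2)$. We obtain
\begin{equation}\label{eq:halving}
E\big(R+\sqrt{m(R)}\big)\le\tfrac12E(R).
\end{equation}

Assume next that $m(R)\le4L^2$. Let $p$ be a point with $d(p)\ge R+\sqrt{m(R)}$ and $t=u(p)>0$. Then $t/(2L)\le\sqrt{m(R)}$. So the open intrinsic ball of radius $t/(2L)$ about $p$ lies in $\{d>R\}$, and $u\ge t/2$ on it. The area bound gives $E(R)\ge\pi t^3/(8L^2)$. Hence
\begin{equation}\label{eq:sup}
m\big(R+\sqrt{m(R)}\big)^3\le\frac{8L^2}\pi\,E(R).
\end{equation}

Choose $R_0$ with $m(R_0)\le4L^2$, and put $R_{j+1}=R_j+\sqrt{m(R_j)}$. By \eqref{eq:halving} and \eqref{eq:sup}, $m(R_{j+1})\le C\,2^{-j/3}$ for some constant $C$. Therefore $R_j$ increases to a finite limit $R_\infty$, and $m(R_\infty)=0$. This is a contradiction.
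\end{proof}

For $x\in\R^n$ and a unit vector $e$, consider the quadratic function
\[
q_{x,e}(y)=|y-x|^2-\tfrac32\langle y-x,e\rangle^2.
\]
The set $\{q_{x,e}\le0\}$ is a solid double cone with vertex $x$, axis $e$, and half-angle $\arccos\sqrt{2/3}>35^\circ$. Let $e^\top$ denote the component of $e$ tangent to the surface. Since $X$ is minimal,
\begin{equation}\label{eq:laplacian}
\Delta(q_{x,e}\circ X)=4-3|e^\top|^2\ge1.
\end{equation}
The next lemma says that if $\Lambda$ lies in such a cone near $x$, then so does the surface, once a compact part is removed.

\begin{lemma}\label{le:pinch}
Assume that $q_{x,e}<0$ on $\Lambda\cap\overline B(x,r)\setminus\{x\}$. Then there is a compact set $K\subset N$ such that
\begin{equation}\label{eq:pinch}
q_{x,e}\circ X\le0\quad\text{on }X^{-1}(B(x,r))\setminus K.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_{x,e}$. The compact set $\partial B(x,r)\cap\{q\ge0\}$ is disjoint from $\Lambda$, so its preimage is compact. Let $K_0$ be a nonempty compact set containing this preimage and $bN$. On $N\setminus K_0$, define $u=(q\circ X)_+$ at the points of $X^{-1}(B(x,r))$, and $u=0$ elsewhere.

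By the choice of $K_0$, the function $u$ vanishes near every point of $X^{-1}(\partial B(x,r))\setminus K_0$. Hence it is locally Lipschitz, with $|\nabla u|\le2r$. For $t>0$, the compact set $\overline B(x,r)\cap\{q\ge t\}$ is disjoint from $\Lambda$, so $u$ tends to $0$ at infinity. In view of \eqref{eq:laplacian}, Lemma \ref{le:support} applies and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Fix a finite set of unit vectors such that every line makes an angle of less than $5^\circ$ with one of them. Fix also an exhaustion of $N$ by regions, each containing a neighborhood of $bN$. Let $G(e,r,K)$ be the set of points $x\in\Lambda$ that satisfy \eqref{eq:pinch}.

The cone in the definition of a cone point has half-angle $30^\circ$. By Lemma \ref{le:pinch}, every cone point therefore belongs to some $G(e,r,K)$, where $e$ is in our finite set, $r$ is rational, and $K$ is in our exhaustion. It suffices to show that each such set is countable.

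If not, there is an infinite subset $G\subset G(e,r,K)$ contained in a ball $B(x_0,r/10)$. Write $z(y)=\langle y,e\rangle$. Passing to the limit in \eqref{eq:pinch}, we see that $q_{a,e}\le0$ on $\Lambda\cap B(a,r)$ for each $a\in G$. In particular, $z$ is injective on $G$. For $a,b\in G$ with $z(a)<z(b)$, put
\[
V_{a,b}=\big\{p\in N\setminus K\colon X(p)\in B(x_0,r/2),\ z(a)<z(X(p))<z(b)\big\}.
\]

\begin{claim}
The set $V_{a,b}$ is open and closed in $N\setminus K$.
\end{claim}

\begin{proof}
It is clearly open. Let $p\in N\setminus K$ lie in its closure, and put $y=X(p)$. Then $y\in B(a,r)\cap B(b,r)$ and $z(a)\le z(y)\le z(b)$. By \eqref{eq:pinch},
\[
|y-a|\le\sqrt{3/2}\,\big(z(y)-z(a)\big)<r/4,
\]
so $y\in B(x_0,r/2)$. If $z(y)=z(a)$, then $y=a$. In that case \eqref{eq:pinch} shows that $q_{a,e}\circ X$ has a local maximum at the interior point $p$, which contradicts \eqref{eq:laplacian}. In the same way $z(y)\ne z(b)$. Hence $p\in V_{a,b}$.
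\end{proof}

If some $c\in G$ satisfies $z(a)<z(c)<z(b)$, then $V_{a,b}$ is nonempty, because $c\in\Lambda$. The infinite set $z(G)$ contains a strictly monotone sequence. We thus obtain infinitely many pairwise disjoint, nonempty, open and closed subsets of $N\setminus K$. But $N\setminus K$ has only finitely many components, since each of them is adjacent to one of the finitely many boundary curves of $K$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:lower}]
Let $X\colon S\to\R^3$ be complete and bounded. A point at which $\Lambda$ has a tangent line is a cone point, so there are at most countably many such points by Theorem \ref{th:cone}.

Suppose that $\Lambda$ lies in a rectifiable curve $\Gamma$. By Lemma \ref{le:continuum}, $\Hc^1$-almost every point of $\Lambda$ is a cone point of $\Gamma$, and hence of $\Lambda$. Theorem \ref{th:cone} then gives $\Hc^1(\Lambda)=0$, contrary to \eqref{eq:content}. This proves (i).

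Now consider an isolated end, and choose a canonical region with a boundary curve $c$ such that $N=U_c$ has no other end. The restriction $X|_N$ is complete, and its limit set $\Lambda'$ is the limit set of the end. In particular, $\Lambda'$ is compact and connected.

The set $\Lambda'$ is not a single point $x$. If it were, then $X$ would tend to $x$ at infinity in $N$, and Lemma \ref{le:pinch} would apply with any axis. The cones for two orthogonal axes meet only at $x$, so $X$ would be constant outside a compact subset of $N$, which is absurd. Consequently $\Hc^1(\Lambda')>0$.

If $\Hc^1(\Lambda')$ were finite, Lemma \ref{le:continuum} would give uncountably many cone points of $\Lambda'$. This contradicts Theorem \ref{th:cone} applied to $X|_N$.

Finally, suppose that $\Lambda'$ is a Jordan curve with a subarc of $\sigma$-finite length. By Theorem \ref{th:CW}, that subarc has a tangent line at uncountably many interior points. Near each of them it coincides with $\Lambda'$, so they are cone points of $\Lambda'$. This again contradicts Theorem \ref{th:cone}, and (ii) is proved.
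\end{proof}

The proof of (ii) does not use \eqref{eq:content}. It therefore applies to complete bounded minimal surfaces in $\R^n$ for every $n\ge3$.

\end{document}
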